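\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of the planar algebraic Zarankiewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Quang-Ham recently proved a Szemer\'edi--Trotter bound for $K_{k,k}$-free
graphs defined by Boolean combinations of polynomial equations on pairs of
points in the plane, over an arbitrary field. We give a short proof of this
theorem and of its companion for two-parameter families of curves, with
better constants. The main simplification is to treat each irreducible
factor of the interpolating polynomial separately. A factor of small degree
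is handled by counting roots. For a factor of large degree, the exceptional
points that complicate the original proof do not exist, and the contact
estimate is one application of B\'ezout's inequality.
\end{abstract}

\section{Introduction}

Let $\F$ be a field with algebraic closure $K$. Let $p$ be its
characteristic, with $p=\infty$ and $1/p=0$ in characteristic zero.
Throughout, $t$ and $k$ are positive integers, and
\[
 B(m,n)=(mn)^{2/3}+m+n+\frac{mn}{p}.
\]
For a set $P$ of points and a set $\CC$ of curves, write
$I(P,\CC)=\sum_{\Lambda\in\CC}|P\cap\Lambda|$.

\begin{theorem}\label{thm:graph}
Let $P,Q\subset\F^2$ have sizes $m$ and $n$. Let
$f_1,\dots,f_s\in\F[x_1,x_2,y_1,y_2]$ have degree at most $t$, where
$s\le t$, and let $\Psi:\{0,1\}^s\to\{0,1\}$. If the bipartite graph with
edge set
\[
 E=\bigl\{(x,y)\in P\times Q:
 \Psi([f_1(x,y)=0],\dots,[f_s(x,y)=0])=1\bigr\}
\]
is $K_{k,k}$-free, then $|E|\le13k^2t^7B(m,n)$.
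\end{theorem}

\begin{theorem}\label{thm:curves}
Let $f\in K[x_1,x_2,y_1,y_2]$ have degree at most $t$, and let
$P\subset K^2$ have size $m$. Let $\CC$ be a set of $n$ distinct irreducible
curves in $K^2$, each of which is a component of $\{x:f(x,y)=0\}$ for some
$y\in K^2$ with $f(\cdot,y)\not\equiv0$. Then $I(P,\CC)\le11t^5B(m,n)$.
\end{theorem}

The members of the family in Theorem~\ref{thm:curves} may be singular,
reducible or nonreduced.

\paragraph{Previous results.}
The bound $O((mn)^{2/3}+m+n)$ for real points and lines is due to
Szemer\'edi and Trotter \cite{ST}. Fox, Pach, Sheffer, Suk and Zahl
\cite{FPSSZ} extended it to $K_{k,k}$-free semi-algebraic graphs in the real
plane. Over arbitrary fields, Milojevi\'c, Sudakov and Tomon \cite{MST}
obtained $O_{t,k}(n^{3/2})$ for algebraic graphs with $m=n$. In 2026, Lewko
\cite{Lewko} proved the bound $O(B(m,n))$ for points and lines over every
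field, and Miao and Xie \cite{MX} proved it independently over prime fields.
Le Quang-Ham \cite[Theorems 1.1 and 1.2]{Le} then proved
Theorems~\ref{thm:graph} and~\ref{thm:curves}, with constants
$O(k^2t^{13})$ and $O(t^{11})$. That proof, which uses eleven lemmas, is the
only earlier proof of these theorems known to us.

\paragraph{What is new.}
Our contribution is a simpler proof; the better constants are a by-product.
The strategy is Lewko's. One interpolates a polynomial $S$ with one extra
variable, shows that at a rich point $S$ has high contact with an auxiliary
curve, and bounds the total contact. Two changes remove most of the work
needed in \cite{Le} to carry this out for general families.

\begin{enumerate}
\item \emph{We factor $S$ first.} In \cite{Le}, $S$ may vanish identically
on the auxiliary curve through a point. Counting the incidences at such
points requires a theory of base curves and essential dual components, and
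a colouring of $P$ with bounded codegrees \cite[Lemmas 2.3--2.7]{Le}. We
prove a bound that can be summed over the irreducible factors of $S$. A
factor of degree greater than $t^2$ has no such points, and a factor of
smaller degree needs only a root count. None of that theory is required.

\item \emph{We count only isolated solutions, in three-space.} The contact
bound in \cite{Le} eliminates a parameter by a resultant. It then classifies
the factors of $S$ that divide this resultant, using derivations of function
fields and an inseparability argument \cite[Lemmas 2.2 and 2.9]{Le}. We keep
the parameter as a coordinate. The nonvanishing derivative that bounds the
richness of a point also shows that the point is an isolated solution of
three equations. No classification is required.
\end{enumerate}

The whole argument takes place over $K$, without function fields. From
\cite{Le} we retain the removal of one fixed curve, the root count with
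iterated tangent derivatives (Step~3 below), and the idea of the Boolean
reduction. All three are proved here. Splitting an interpolating polynomial
into irreducible factors is a familiar device, used for example by Guth and
Katz \cite{GK}.

\section{Three standard facts}

We write $x=(x_1,x_2)$, and \emph{almost all} means all but finitely many.
The local ring of affine space at a point $w$ is denoted by $\OO_w$.

\paragraph{B\'ezout's inequality.}
If $g_1,\dots,g_N\in K[z_1,\dots,z_N]$ have degrees at most
$d_1,\dots,d_N$, then
\[
 \sum_w\dim_K\OO_w/(g_1,\dots,g_N)\le d_1\cdots d_N,
\]
where $w$ runs over the isolated common zeros. See \cite[\S12.3]{Fulton};
a short proof is recalled in the appendix. In particular, a polynomial of
degree at most $d$ either vanishes on an irreducible plane curve $C$ or has
at most $d\deg C$ zeros on it.

\paragraph{Elimination.}
Let $f,g\in K[x,a,b]$, where $f$ is irreducible, involves $b$, and does not
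divide $g$. Then the ideal $(f,g)$ contains a nonzero polynomial in $K[x,a]$
of degree at most $\deg f\cdot\deg g$. Indeed, take the resultant with
respect to $b$, or take $g$ itself if it does not involve $b$.

\paragraph{Slicing.}
Let $S,T\in K[x,a]$, where $S$ is irreducible and does not divide $T$. Then,
for almost all $\alpha\in K$, the polynomials $S(\cdot,\alpha)$ and
$T(\cdot,\alpha)$ have finitely many common zeros. Indeed,
$\{S=T=0\}\subset K^3$ is a finite union of points and irreducible curves,
and it suffices that the plane $a=\alpha$ contain none of these curves.

\section{Proof of Theorem~\ref{thm:curves}}

\subsection{Normalization}

We may assume $t<p$, since otherwise $I(P,\CC)\le mn\le t\,mn/p$.
For each $\Lambda\in\CC$, fix a parameter $y_\Lambda$ as in the theorem and
an irreducible factor $g$ of $f$ that vanishes on
$\Lambda\times\{y_\Lambda\}$. Since $g(\cdot,y_\Lambda)\not\equiv0$, at most
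$\deg g$ curves share both $g$ and $y_\Lambda$. Thus $\CC$ splits into at
most $t$ classes, in each of which the factor is fixed and the parameters
are distinct. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 I(P,\CC)\le11t^4B(m,n)
\end{equation}
when \emph{$f$ is irreducible and the $y_\Lambda$ are distinct}.

We may assume $m\ge1$ and $n\ge2$, so that $f$ involves both $x$ and $y$.
Swapping $x_1$ and $x_2$ if necessary, assume that $f$ involves $x_2$.
Since $K$ is infinite, there are linear coordinates $y=(a,b)$ each of which
takes distinct values at the $y_\Lambda$. Name them so that $f$ involves
$b$, and write $y_\Lambda=(a_\Lambda,b_\Lambda)$. The \emph{lift} of
$\Lambda$ is the curve $\Lambda\times\{a_\Lambda\}\subset K^3$.

Since $t<p$, the partial derivatives $f_{x_2}$ and $f_b$ are nonzero, so
$f\nmid f_{x_2}f_b$. Elimination gives a nonzero polynomial
\[
 R(x,a)\in(f,\,f_{x_2}f_b),\qquad\deg R\le2t^2.
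\]
Let $P_0=\{q\in P:R(q,\cdot)\not\equiv0\}$. A nonzero coefficient $A(x)$ of
$R$, viewed as a polynomial in $a$, vanishes on $P\setminus P_0$. At most
$2t^2$ curves of $\CC$ lie in $\{A=0\}$, and each of the others meets it in
at most $2t^3$ points. Hence
\begin{equation}\label{eq:bad}
 I(P\setminus P_0,\CC)\le2t^2m+2t^3n.
\end{equation}
For $q\in P_0$ put $h_q(a,b)=f(q,a,b)$. This polynomial is nonzero:
otherwise $f_b(q,\cdot,\cdot)$, and hence $R(q,\cdot)$, would also be zero.

\subsection{Curves on one irreducible surface}

\begin{proposition}\label{prop}
Let $S\in K[x,a]$ be irreducible, of degree $d$ in $x$ and degree $e\ge1$
in $a$, where $td<p$. If $S$ vanishes on the lifts of all curves in
$\CC'\subseteq\CC$, then
\[
 I(P_0,\CC')\le2t^2em+2t^3d^2+t^4|\CC'|.
\]
\end{proposition}

\begin{proof}
Let $r(q)$ be the number of curves of $\CC'$ through $q$.

Suppose first that $d\le t^2$. The polynomial $S(q,\cdot)$ vanishes at
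$r(q)$ distinct values $a_\Lambda$, so $r(q)\le e$ unless
$S(q,\cdot)\equiv0$. Choose $\alpha_0$ with $S(\cdot,\alpha_0)\not\equiv0$.
As $e\ge1$, this polynomial is not divisible by $S$. By slicing and
B\'ezout, it has at most $d^2\le t^4$ common zeros with some
$S(\cdot,\alpha)$. These zeros include every $q$ with $S(q,\cdot)\equiv0$.
Thus $I(P_0,\CC')\le em+t^4|\CC'|$, as required.

From now on suppose that $d>t^2$, and let $P_1=\{q\in P_0:r(q)>t\}$. Let
\[
 D=f_{x_2}\partial_{x_1}-f_{x_1}\partial_{x_2}
\]
be differentiation along the vector field $\xi=(f_{x_2},-f_{x_1},0,0)$ on
$K^4$. Note that $Df=Da=Db=0$. We will use the following observation twice.
\begin{quote}
$(*)$ If $S$ vanishes on an irreducible curve $\gamma\subset K^4$, and $\xi$
is tangent to $\gamma$ at almost all of its points, then every $D^jS$
vanishes on $\gamma$.
\end{quote}
Here the zero vector counts as tangent. To see $(*)$, note that if a
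polynomial $G$ vanishes on $\gamma$, then $DG$ vanishes at almost all points
of $\gamma$, and hence on $\gamma$.

\medskip\noindent\emph{Step 1: choosing a slice.}
Let $q\in P_1$. The curve $h_q=0$ has degree at most $t$ and contains the
parameters of the $r(q)$ curves through $q$. Fix an irreducible component
$C_q$ containing at least $r(q)\deg C_q/t$ of these parameters. This number
exceeds $1$, so $a$ is not constant on $C_q$. Hence $C_q$ meets the line
$a=\alpha$ for almost all $\alpha$.

Since $h_q$ is nonzero and does not involve $x$, elimination gives a nonzero
polynomial
\[
 R_q(x,a)\in(f,h_q),\qquad\deg R_q\le t^2<d.
\]
Since $0<d<p$, some partial derivative $S_{x_i}$ is nonzero. Put
\[
 T=S_{x_i}\prod_{q\in P_1}R_q.
\]
Each factor has degree less than $d$ in $x$, so the irreducible polynomial
$S$ does not divide $T$. By slicing, we can fix $\alpha\in K$ such that
\begin{itemize}
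\item[(i)] $S(\cdot,\alpha)$ and $T(\cdot,\alpha)$ have finitely many common
zeros;
\item[(ii)] for every $q\in P_1$, we have $R(q,\alpha)\ne0$, and $C_q$
contains a point $(\alpha,\beta_q)$.
\end{itemize}
Put $w_q=(q,\alpha,\beta_q)$. Then $f(w_q)=0$, so (ii) and the definition of
$R$ give
\begin{equation}\label{eq:smooth}
 f_{x_2}(w_q)\ne0,\qquad f_b(w_q)\ne0.
\end{equation}

\medskip\noindent\emph{Step 2: the order of contact.}
For $q\in P_1$, let $Z_q$ be the plane curve $f(x,\alpha,\beta_q)=0$. By
\eqref{eq:smooth} it is smooth at $q$, and $u=x_1-q_1$ is a uniformizer of
its local ring $\OO_{Z_q,q}=\OO_q/(f(\cdot,\alpha,\beta_q))$. Since
$R_q\in(f,h_q)$ and $h_q(\alpha,\beta_q)=0$, the polynomial
$R_q(\cdot,\alpha)$ vanishes on $Z_q$. By (i), $S(\cdot,\alpha)$ therefore
has only finitely many zeros on $Z_q$. Let $\mu_q\ge0$ be its order in
$\OO_{Z_q,q}$. B\'ezout gives $\mu_q\le td<p$.

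The derivation $D$ acts on $\OO_{Z_q,q}$, and $Du=f_{x_2}$ is a unit there.
For a unit $v$ and $0<j<p$, the element
$D(vu^j)=jv\,(Du)\,u^{j-1}+(Dv)\,u^j$ has order exactly $j-1$. Consequently
\begin{equation}\label{eq:order}
 \ord D^jS=\mu_q-j\quad(0\le j\le\mu_q),
 \qquad\text{and in particular}\quad(D^{\mu_q}S)(w_q)\ne0.
\end{equation}

\medskip\noindent\emph{Step 3: rich points have high contact.}
Let $\Lambda\in\CC'$. The gradient of $f(\cdot,y_\Lambda)$ annihilates the
tangent line at each smooth point of $\Lambda$, so $\xi$ is tangent to
$\Lambda\times\{y_\Lambda\}$ there. By $(*)$, every $D^jS$ vanishes on
$\Lambda\times\{y_\Lambda\}$. Thus, for $q\in P_1$, the polynomial
$(D^{\mu_q}S)(q,a,b)$ vanishes at the parameters of all $r(q)$ curves
through $q$. Its degree is at most $e+t\mu_q$, since $D$ raises the degree
in $(a,b)$ by at most $t$. By \eqref{eq:order} it is nonzero at the point
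$(\alpha,\beta_q)$ of $C_q$. It therefore has at most
$(e+t\mu_q)\deg C_q$ zeros on $C_q$, and the choice of $C_q$ gives
\begin{equation}\label{eq:rich}
 r(q)\le t(e+t\mu_q).
\end{equation}

\medskip\noindent\emph{Step 4: the total contact is small.}
Work in the hyperplane $a=\alpha$, with coordinates $(x_1,x_2,b)$. There the
three equations
\[
 f=S=DS=0
\]
have degrees at most $t$, $d$ and $2d$. Let $q\in P_1$ have $\mu_q\ge2$. By
\eqref{eq:order}, $w_q$ is a solution. We claim that it is isolated.

If not, some irreducible curve $\gamma$ of solutions passes through $w_q$.
Since $f_b(w_q)\ne0$, this curve is not a line parallel to the $b$-axis, so
it has finitely many points over each $x$. By (i), $S_{x_i}\ne0$ at almost
all points of $\gamma$. Also $f_b\ne0$ at almost all points of $\gamma$.
Hence, at almost all points of $\gamma$, the gradients
\[
 (f_{x_1},f_{x_2},f_b)\qquad\text{and}\qquad(S_{x_1},S_{x_2},0)
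\]
are linearly independent, and their common kernel is the tangent line of
$\gamma$. This kernel contains $\xi$, because $Df=DS=0$ on $\gamma$. By
$(*)$, every $D^jS$ vanishes at $w_q$. This contradicts \eqref{eq:order}
and proves the claim.

Setting $b=\beta_q$ maps $\OO_{w_q}/(f,S,DS)$ onto
$\OO_{Z_q,q}/(S,DS)$, which has dimension $\mu_q-1$ by \eqref{eq:order}.
Points with $\mu_q\le1$ contribute nothing positive to the following sum, so
B\'ezout's inequality gives
\[
 \sum_{q\in P_1}(\mu_q-1)\le2td^2.
\]
Combining this with \eqref{eq:rich}, and with $r(q)\le t$ on
$P_0\setminus P_1$, we obtain
\[
 I(P_0,\CC')\le(te+t^2)m+t^2\sum_{q\in P_1}(\mu_q-1)
 \le2t^2em+2t^3d^2.\qedhere
\]
\end{proof}

\subsection{Interpolation}

Let $d\ge1$ be the largest integer with $d^3\le mn$ and $td<p$, and let
$e=\lfloor2tn/d\rfloor$. The polynomials in $K[x,a]$ of degree at most $d$
in $x$ and at most $e$ in $a$ form a space of dimension
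\[
 (e+1)\binom{d+2}{2}>tn(d+1)\ge n(td+1).
\]
So some nonzero $S$ in this space vanishes at $td+1$ chosen points of each
lift. By B\'ezout, $S$ vanishes on every lift. The lifts are irreducible, so
we can assign each curve of $\CC$ to one irreducible factor of $S$ that
vanishes on its lift. The degrees $d_j$ in $x$ and $e_j$ in $a$ of the
factors satisfy $\sum d_j\le d$ and $\sum e_j\le e$.

A factor with $e_j=0$ receives at most one curve, namely the curve it
defines. These curves have total degree at most $d$. A point on $r$ of them
contributes $r\le1+\binom r2$ incidences, so by B\'ezout they contribute at
most $m+d^2$ in all.

Apply Proposition~\ref{prop} to each of the other factors, and add
\eqref{eq:bad}. Since $\sum d_j^2\le d^2$,
\begin{align*}
 I(P,\CC)
 &\le(m+d^2)+(2t^2em+2t^3d^2+t^4n)+(2t^2m+2t^3n)\\
 &\le4t^3\,\frac{mn}{d}+3t^3d^2+3t^4(m+n).
\end{align*}
By the choice of $d$, we have $d^2\le(mn)^{2/3}$ and
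$2d\ge d+1\ge\min\{(mn)^{1/3},p/t\}$. The latter gives
$mn/d\le2(mn)^{2/3}+2t\,mn/p$. This proves \eqref{eq:goal}, and with it
Theorem~\ref{thm:curves}.\qed

\section{Proof of Theorem~\ref{thm:graph}}

The formula for $E$ defines adjacency between any $x\in K^2$ and any
$y\in Q$. Let $X$ be either $K^2$ or an irreducible curve in $K^2$. Call a
point $x\in X$ \emph{special for $y$} if $f_i(x,y)=0$ for some $i$ such that
$f_i(\cdot,y)$ does not vanish identically on $X$. Either all the other
points of $X$ are adjacent to $y$, or none is. In the first case we say that
$y$ \emph{fills} $X$. Since the graph is $K_{k,k}$-free:
\begin{quote}
$(\dagger)$ If $k$ elements of $Q$ fill $X$, then all but at most $k-1$
points of $P\cap X$ are special for one of these $k$ elements.
\end{quote}

First let $X=\Lambda$ be an irreducible curve of degree at most $t$. By
B\'ezout, each $y$ has at most $t^3$ special points on $\Lambda$. For
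$P'\subseteq P\cap\Lambda$ and $Q'\subseteq Q$, we claim that
\begin{equation}\label{eq:onecurve}
 |E\cap(P'\times Q')|\le k|P'|+2kt^3|Q'|.
\end{equation}
If $k$ elements of $Q$ fill $\Lambda$, then $|P'|\le2kt^3$ by $(\dagger)$,
and the claim follows. Otherwise, the elements that fill $\Lambda$
contribute at most $k|P'|$ edges, and each other element of $Q'$ contributes
at most $t^3$.

Now let $X=K^2$. The special points for $y$ form a union of at most $t^2$
irreducible curves of degree at most $t$, namely the components of the zero
sets of the nonzero $f_i(\cdot,y)$. Call these the \emph{curves of $y$}.

Suppose that $k$ elements of $Q$ fill the plane. By $(\dagger)$, all but at
most $k-1$ points of $P$ lie on at most $kt^2$ such curves. Partitioning
these points among the curves and applying \eqref{eq:onecurve} gives
\[
 |E|\le kn+km+2k^2t^5n\le3k^2t^5B(m,n).
\]

Otherwise, the elements that fill the plane contribute at most $km$ edges.
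For every other edge $(x,y)$, the point $x$ lies on a curve of $y$. Let
$\CC$ be the set of all curves of elements of $Q$, and let $Q_\Lambda$ be
the set of $y\in Q$ of which $\Lambda$ is a curve. Then
$\sum_\Lambda|Q_\Lambda|\le t^2n$. Applying \eqref{eq:onecurve} to each pair
$(P\cap\Lambda,Q_\Lambda)$ gives
\[
 |E|\le km+k\,I(P,\CC)+2kt^5n.
\]
Each of the at most $t$ polynomials $f_i$ accounts for at most $tn$ curves
of $\CC$. By Theorem~\ref{thm:curves},
\[
 I(P,\CC)\le t\cdot11t^5B(m,tn)\le11t^7B(m,n).
\]
Hence $|E|\le13kt^7B(m,n)$ in this case, which completes the proof.\qed

\appendix
\section{B\'ezout's inequality}

For completeness we recall the Hilbert function proof. Suppose that there is
an isolated common zero, and put $A_i=\prod_w\OO_w/(g_1,\dots,g_i)$, the
product being over all such zeros. In each regular local ring $\OO_w$, the
elements $g_1,\dots,g_N$ form a system of parameters, and hence a regular
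sequence \cite[Theorems 17.4 and 17.8]{Matsumura}. So multiplication by
$g_i$ is injective on $A_{i-1}$.

Let $H_i(\ell)$ be the dimension of the image in $A_i$ of the polynomials of
degree at most $\ell$, with $H_i(\ell)=0$ for $\ell<0$. The map
$A_{i-1}\to A_i$ kills the multiples of $g_i$, so
$H_i(\ell)\le H_{i-1}(\ell)-H_{i-1}(\ell-d_i)$. Since
$H_0(\ell)=\binom{\ell+N}{N}$, it follows for $0<\lambda<1$ that
\[
 (1-\lambda)\sum_{\ell\ge0}H_N(\ell)\lambda^\ell
 \le\prod_{i=1}^N\frac{1-\lambda^{d_i}}{1-\lambda}.
\]
By the Chinese remainder theorem, $H_N(\ell)=\dim_KA_N$ for large $\ell$.
Letting $\lambda\to1$ gives $\dim_KA_N\le d_1\cdots d_N$.

\begin{thebibliography}{9}

\bibitem{FPSSZ}
J.~Fox, J.~Pach, A.~Sheffer, A.~Suk and J.~Zahl,
\emph{A semi-algebraic version of Zarankiewicz's problem},
J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

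\bibitem{GK}
L.~Guth and N.~H.~Katz,
\emph{Algebraic methods in discrete analogs of the Kakeya problem},
Adv. Math. \textbf{225} (2010), 2828--2839.

\bibitem{Le}
Le Quang-Ham,
\emph{A planar algebraic Zarankiewicz theorem over prime fields},
arXiv:2609.33327 (2026).

\bibitem{Lewko}
M.~Lewko,
\emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023 (2026).

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MX}
C.~Miao and R.~Xie,
\emph{The Szemer\'edi--Trotter estimate in finite field with its applications},
arXiv:2609.35190 (2026).

\bibitem{MST}
A.~Milojevi\'c, B.~Sudakov and I.~Tomon,
\emph{Incidence bounds via extremal graph theory}, preprint (2024).

\bibitem{ST}
E.~Szemer\'edi and W.~T.~Trotter,
\emph{Extremal problems in discrete geometry},
Combinatorica \textbf{3} (1983), 381--392.

\end{thebibliography}
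\end{document}
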